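# A SHORT PROOF OF THE CHARACTERIZATION OF ARBITRAGE-FREE CONTINUOUS MARKETS

Claude

*Autonomous unpublished manuscript*

A continuous semimartingale admits no arbitrage iff, after every stopping time $\sigma$, it has an absolutely continuous local martingale measure that is equivalent to the original measure on $\mathcal F_\sigma$. This is Theorem 2.1 of Strasser [*Ann. Appl. Probab.* **15** (2005) 116–124]. Its necessity part rests on a theorem of Delbaen and Schachermayer, which in turn rests on their fundamental theorem of asset pricing.

We give a direct proof that uses neither result and needs no change of measure in the necessity part. An arbitrarily small investment in the growth optimal portfolio allows one to stop trading at a time at which the mean-variance trade-off is integrable. Up to that time, the strategies with wealth bounded by one form a bounded set in a Hilbert space, and this supplies the required compactness. Strasser's second main theorem, on supermartingale densities, is proved as well.

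**1. Introduction.** In finite discrete time, a market is free of arbitrage exactly when it has an equivalent martingale measure [Dalang, Morton and Willinger (1990)]. In continuous time, the fundamental theorem of asset pricing of Delbaen and Schachermayer (1994) requires the stronger hypothesis of no free lunch with vanishing risk (NFLVR). For continuous prices, however, the plain no-arbitrage property has a dual description of its own. It was found by Levental and Skorohod (1995) in a Brownian setting. The general case is due to Strasser (2005) and Kabanov and Stricker (2005), who build on Delbaen and Schachermayer (1995). See Criens and Urusov (2024) for a recent account.

This paper derives that description from basic stochastic calculus and textbook functional analysis. No result of arbitrage theory is assumed.

Let $(\Omega,\mathcal F_T,P)$ carry a filtration $(\mathcal F_t)_{0\le t\le T}$ satisfying the usual conditions, where $T<\infty$ and $\mathcal F_0$ need not be trivial. Throughout, $S=S_0+M+A$ is a continuous $\mathbb R^d$-valued semimartingale, with local martingale part $M$ and finite variation part $A$. Write
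$$dA=g\,dF,\qquad d\langle M,M\rangle=v\,dF,$$
where $F$ is continuous, adapted and increasing, $g$ and $v$ are predictable, and the matrices $v_t$ are symmetric and nonnegative definite. A predictable process $H$ belongs to the space $L(S)$ of $S$-integrable processes iff $\int_0^T(H'vH+|H'g|)\,dF<\infty$ a.s. Integrability and the integral $H\cdot S$ are preserved when $P$ is replaced by $Q\ll P$. For both facts, see Jacod and Shiryaev (2003), Section III.6.

A wealth-process is a process $X=x+H\cdot S$ with $x\in\mathbb R$ and $H\in L(S)$. We write $\mathcal X_a$ for the wealth-processes that are bounded below by a constant, and $\mathcal X_+$ for the nonnegative ones. The two no-arbitrage properties are

(NA)  if $X\in\mathcal X_a$, $X_0=0$ and $X_T\ge0$, then $X_T=0$;

(NA$^+$)  if $X\in\mathcal X_+$ and $X_0=0$, then $X\equiv0$.

Stopping at deterministic times shows that NA implies NA$^+$.

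For a stopping time $\sigma\le T$, put ${}^\sigma S_t=S_{(\sigma+t)\wedge T}$, considered in the filtration $(\mathcal F_{(\sigma+t)\wedge T})$, and shift other processes in the same way. By the time-change rule for stochastic integrals, the wealth-processes of ${}^\sigma S$ are the shifts ${}^\sigma X$ of those wealth-processes $X$ of $S$ that are constant up to $\sigma$. Hence ${}^\sigma S$ inherits NA and NA$^+$ from $S$.

A probability $Q\ll P$ is an absolutely continuous local martingale measure for $S$ if $S-S_0$ is a local $Q$-martingale. If $S_0$ is also required to be integrable, multiply $dQ/dP$ by $1/(1+|S_0|)$ and normalize. This affects none of the properties below.

**2. Main results.** The theorem to be proved is Theorem 2.1 of Strasser (2005).

THEOREM 2.1. *For a continuous semimartingale $S$, the following are equivalent:*

1. *$S$ satisfies NA.*
2. *For each stopping time $\sigma\le T$, the process ${}^\sigma S$ has an absolutely continuous local martingale measure that is equivalent to $P$ on $\mathcal F_\sigma$.*

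The difficulty lies in $1\Rightarrow2$, for which Strasser quotes Theorem 1.4 of Delbaen and Schachermayer (1995). The proofs of this implication known to us all pass through the fundamental theorem of asset pricing. One conditions $P$ on the event that the mean-variance trade-off stays finite, verifies NFLVR under the conditioned measure, and applies the fundamental theorem there. The general proof of that theorem requires maximal claims and convergence in the semimartingale topology; see Cuchiero and Teichmann (2015) for a streamlined version.

We replace all these steps by a direct proof of the following statement. Let
$$C:=\{f\in L^\infty:\text{ for each }\varepsilon>0\text{ there is }X\in\mathcal X_a\text{ with }X_0=\varepsilon,\ X_T\ge f\}.$$
This is a convex cone containing $-L^\infty_+$.

THEOREM 2.2. *If the continuous semimartingale $S$ satisfies NA, then $C$ is weak\*-closed in $L^\infty$.*

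Theorem 2.1 then follows by separation. So does the fundamental theorem itself for continuous prices (Remark 3.3).

To describe the idea, let $\lambda:=v^+g$, where $v^+$ is the Moore–Penrose inverse. This process is predictable because $v\mapsto v^+$ is a Borel map. The mean-variance trade-off is
$$K_t:=\int_0^t\kappa\,dF\in[0,\infty],\qquad \kappa:=\lambda'v\lambda. \tag{2.1}$$
Under NA it may explode. However, as long as $K$ is finite, the logarithm of the growth optimal portfolio is a local martingale plus $K/2$. If we invest $\varepsilon$ in this portfolio and stop at the time $\rho$ at which it reaches $2$, then $EK_\rho\le2\log(2/\varepsilon)$. On $\{\rho<T\}$, the proceeds pay for any claim bounded by one and for a trading loss of one. Only trading up to $\rho$ therefore matters, and there Itô's formula gives a Hilbert space bound.

Several ingredients are old.

- Lemma 3.1 is the structure condition and the immediate arbitrage theorem of Delbaen and Schachermayer (1995); see also Levental and Skorohod (1995). We prove it in full by a compact form of their Borel–Cantelli construction.
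- Covering the explosion event with a small multiple of the growth optimal portfolio is also an idea from these papers; compare Kabanov and Stricker (2005) and Fontana (2015). The formula for the expected logarithm of this portfolio is classical.
- Stopping continuous gains to make them bounded, together with the Krein–Šmulian theorem, goes back to Delbaen (1992).
- Hilbert space estimates in terms of $K$ are familiar from quadratic hedging; see Schweizer (1995).
- The final separation and exhaustion argument is that of Yan (1980) and Kreps (1981).

What we believe to be new is the use of the single stopping time $\rho$ to obtain closedness directly under $P$ and from NA alone.

For completeness, we also prove Theorem 2.4 of Strasser (2005).

DEFINITION 2.3. A supermartingale density for $S$ is a nonnegative right-continuous process $Y$ with $Y_0=1$ such that $YX$ is a supermartingale whenever $X\in\mathcal X_+$.

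The natural candidate is
$$Z:=\exp(-\lambda\cdot M-K/2)\ \text{ on }\{K<\infty\},\qquad Z:=0\ \text{ elsewhere}. \tag{2.2}$$
Let $Z^{(\sigma)}$ be the process obtained from (2.2) with ${}^\sigma S$ in place of $S$.

THEOREM 2.4. *If $S$ satisfies NA$^+$, then $Z^{(\sigma)}$ is a supermartingale density for ${}^\sigma S$ for each stopping time $\sigma\le T$. Conversely, if each ${}^\sigma S$ has some supermartingale density, then $S$ satisfies NA$^+$.*

Once Lemma 3.1 is available, our proof of Theorem 2.4 is essentially Strasser's. The sufficiency argument for Theorem 2.1 is a shortened form of hers.

**3. Proof of the main results.** We begin with two lemmas on the mean-variance trade-off. Below, $dK$ denotes the measure $\kappa\,dF$.

LEMMA 3.1. *Under NA$^+$, we have $g=v\lambda$, $F\otimes P$-a.e., and almost every path of $K$ is continuous as a map from $[0,T]$ to $[0,\infty]$.*

PROOF. The vector $\nu:=g-v\lambda$ is the orthogonal projection of $g$ onto the kernel of $v$. The bounded strategy $\nu/(1+|\nu|)$ therefore has the nonnegative gain $\int|\nu|^2/(1+|\nu|)\,dF$. By NA$^+$, $\nu=0$ a.e.

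Let $\tau:=\inf\{t:K_t=\infty\}\wedge T$. The paths of $K$ are continuous before $\tau$, and they are left-continuous by monotone convergence. A discontinuity can thus occur only on
$$B:=\{\tau<T,\ K_\tau<\infty\}.$$
On $B$, every interval $]\tau,\tau+h]$ has infinite $dK$-measure. Suppose that $P(B)>0$, and let $S$ and $F$ be constant after $T$.

By monotone convergence, we can choose integers $1=n_1<n_2<\cdots$ recursively so that, with $\theta_k:=\tau+1/n_k$ and $I_k:=\,]\!]\theta_{k+1},\theta_k]\!]\cap\{\kappa\le n_{k+1}\}$,
$$P\Big(B\cap\Big\{\int_0^T 1_{I_k}\,dK<2^k\Big\}\Big)\le2^{-k}.$$
Let $D_k$ be the part of $I_k$ up to the time at which the finite continuous process $\int1_{I_k}\,dK$ reaches $2^k$. The sets $D_k$ are predictable and disjoint, and $\int_0^T1_{D_k}\,dK\le2^k$. By the Borel–Cantelli lemma, equality holds for all large $k$, a.s. on $B$.

Put $H:=\sum_k4^{-k}1_{D_k}\lambda$. Then $H\in L(S)$, and $X:=H\cdot S=G+N$, where $N=H\cdot M$ and
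$$G=\sum_k4^{-k}\int1_{D_k}\,dK\le1,\qquad \langle N\rangle=\sum_k16^{-k}\int1_{D_k}\,dK\le1.$$
Let $N_k^*:=\sup_{t\le\theta_k}|N_t|$. Since $\langle N\rangle_{\theta_k}\le\sum_{j\ge k}8^{-j}\le2\cdot8^{-k}$, Doob's inequality gives $E\sum_k(2^kN_k^*)^2<\infty$. Hence $2^kN_k^*\to0$ a.s. It follows that, a.s. on $B$, for all large $k$ and all $t\in\,]\theta_{k+1},\theta_k]$,
$$X_t\ge G_{\theta_{k+1}}-N_k^*\ge2^{-k-1}-N_k^*>0.$$
Thus $X$ vanishes up to $\tau$ and, on $B$, is strictly positive on a right neighborhood of $\tau$. Stopped at $\inf\{t:X_t<0\}\wedge T$, it violates NA$^+$. □

In the situation of Lemma 3.1, the stopping times $\tau_m:=\inf\{t:K_t\ge m\}\wedge T$ satisfy
$$K_{t\wedge\tau_m}=K_t\wedge m,\qquad \{K<\infty\}=\bigcup_m\,[\![0,\tau_m]\!]. \tag{3.1}$$
In particular, $\lambda\cdot M$ is a square integrable martingale on each $[\![0,\tau_m]\!]$, with quadratic variation $K$.

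LEMMA 3.2. *Assume NA$^+$ and let $0<\varepsilon<1$. There are a stopping time $\rho\le T$ and a process $V\in\mathcal X_+$ such that*
$$EK_\rho<\infty,\qquad V_0=\varepsilon,\qquad V_T=2\ \text{ on }\{\rho<T\}.$$

PROOF. Put $U:=\varepsilon\exp(\lambda\cdot M+K/2)$ on $\{K<\infty\}$ and $U:=\infty$ elsewhere. On each $[\![0,\tau_m]\!]$, the process $U$ is continuous, and Itô's formula together with $g=v\lambda$ gives $dU=U\lambda'\,dS$. Let $\rho:=\inf\{t:U_t\ge2\}\wedge T$. Then
$$\tfrac12E(K_\rho\wedge m)=E\log(U_{\rho\wedge\tau_m}/\varepsilon)\le\log(2/\varepsilon),$$
so $EK_\rho\le2\log(2/\varepsilon)$.

Since $K_\rho<\infty$ and $U\le2$ up to $\rho$, the strategy $U\lambda1_{[\![0,\rho]\!]}$ is in $L(S)$. Hence $V:=U_{\cdot\wedge\rho}$ belongs to $\mathcal X_+$. On $\{\rho<T\}$, (3.1) shows that $\rho<\tau_m$ for large $m$. So $U$ is continuous at $\rho$ on this event, and $V_T=U_\rho=2$. □

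We shall use the following consequence of NA. For $X\in\mathcal X_a$, $B\in\mathcal F_t$ and $c\in\mathbb R$,
$$X_T\ge c\ \text{ on }B\quad\Longrightarrow\quad X_t\ge c\ \text{ on }B. \tag{3.2}$$
Indeed, otherwise $1_{B\cap\{X_t<c\}}(X-X_{\cdot\wedge t})$ would belong to $\mathcal X_a$ and violate NA.

PROOF OF THEOREM 2.2. The Krein–Šmulian theorem states that a convex subset of a dual Banach space is weak\*-closed if its intersection with every closed ball about the origin is weak\*-closed [Dunford and Schwartz (1958), Theorem V.5.7]. Since $C$ is a cone, we need only consider $C_1:=\{f\in C:|f|\le1\}$. It suffices to show that $C_1$ is closed in $L^1$. Being convex, it is then closed for $\sigma(L^1,L^\infty)$, and hence for the finer topology $\sigma(L^\infty,L^1)$.

So let $f_n\in C_1$ converge to $f$ in $L^1$. Fix $0<\varepsilon<1$, and take $\rho$ and $V$ from Lemma 3.2. Choose $X^n\in\mathcal X_a$ with $X^n_0=\varepsilon$ and $X^n_T\ge f_n$. By (3.2), $X^n\ge-1$. Stop $X^n$ at $\rho$ or when it first reaches $1$, whichever comes first, and keep the name $X^n$. Then
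$$|X^n|\le1,\qquad f_n\le X^n_T+V_T. \tag{3.3}$$
On $\{\rho=T\}$ the second inequality holds because we still have $X_T^n\ge f_n$. On $\{\rho<T\}$ it holds because its right-hand side is at least $-1+2$. Write $X^n=\varepsilon+H^n\cdot S$, where $H^n$ vanishes after $\rho$.

Let $\mathcal H$ be the Hilbert space of predictable processes $H$ that vanish after $\rho$ and satisfy
$$\|H\|^2:=E\int_0^TH'vH\,dF<\infty,$$
with elements at distance zero identified. Put $a:=(EK_\rho)^{1/2}$. Since $g=v\lambda$, the Cauchy–Schwarz and Doob inequalities show that $\mathcal H\subseteq L(S)$ and
$$E\int_0^T|H'g|\,dF\le a\|H\|,\qquad E\sup_t|(H\cdot S)_t|\le(a+2)\|H\|. \tag{3.4}$$
If $H\in\mathcal H$ and $X=\varepsilon+H\cdot S$ satisfies $|X|\le1$, then Itô's formula for $X^2$ yields
$$\|H\|^2=EX_T^2-\varepsilon^2-2E\int_0^TX\,H'g\,dF\le1+2a\|H\|,$$
and therefore $\|H\|\le1+2a$. Apply this to $X^n$ stopped when $\langle X^n\rangle$ reaches $m$, and let $m\to\infty$. We obtain $\|H^n\|\le1+2a$ for all $n$.

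As $(H^n)$ is bounded in a Hilbert space, there are convex combinations of $H^n,H^{n+1},\dots$ that converge in norm to some $H\in\mathcal H$. Put $X:=\varepsilon+H\cdot S$. Take the same convex combinations in (3.3) and pass to the limit using (3.4). This gives
$$|X|\le1,\qquad f\le X_T+V_T.$$
The process $X+V$ belongs to $\mathcal X_a$ and starts at $2\varepsilon$. Since $\varepsilon$ was arbitrary, $f\in C_1$. □

PROOF OF THEOREM 2.1. *Necessity* ($1\Rightarrow2$): Since ${}^\sigma S$ inherits NA, we may assume $\sigma=0$. Let $\mathcal Q$ be the set of probabilities $Q\ll P$ with $E_Qf\le0$ for all $f\in C$.

Every $Q\in\mathcal Q$ is a local martingale measure. Indeed, let $\eta_n:=\inf\{t:|S_t-S_0|\ge n\}\wedge T$. For $s<t$ and $B\in\mathcal F_s$, both random variables $\pm1_B(S^i_{t\wedge\eta_n}-S^i_{s\wedge\eta_n})$ lie in $C$, so their $Q$-expectation is zero.

Let $B\in\mathcal F_0$ with $P(B)>0$. Then $1_B\notin C$, by (3.2) with $t=0$ and $c=1$. By Theorem 2.2 and the Hahn–Banach theorem, there is $y\in L^1$ with
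$$E(yf)\le0<E(y1_B)\qquad\text{for all }f\in C.$$
Since $-L^\infty_+\subseteq C$, we have $y\ge0$. Normalizing $y$ gives an element of $\mathcal Q$ that charges $B$.

Write $z_Q$ for the density of $Q$ with respect to $P$ on $\mathcal F_0$. The set $\mathcal Q$ is nonempty and stable under countable convex combinations, so some $Q\in\mathcal Q$ maximizes $P(z_Q>0)$. If $B=\{z_Q=0\}$ had positive probability, averaging $Q$ with an element of $\mathcal Q$ that charges $B$ would contradict maximality. Hence $Q\sim P$ on $\mathcal F_0$.

*Sufficiency* ($2\Rightarrow1$): Take $X\in\mathcal X_a$ starting at zero with $X_T\ge0$. Let $Q$ be the measure given by assertion 2 for $\sigma:=\inf\{t:X_t\ne0\}\wedge T$. Under $Q$, the process ${}^\sigma X$ is a continuous local martingale bounded below, hence a supermartingale. It starts at zero and has a nonnegative terminal value, so it vanishes $Q$-a.s. This means that $Q(\sigma<T)=0$. Since $\{\sigma<T\}\in\mathcal F_\sigma$, also $P(\sigma<T)=0$, and thus $X_T=0$. □

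REMARK 3.3. The cone $C$ is the norm closure of the set of bounded claims that can be superhedged from zero initial wealth. So NFLVR is the condition $C\cap L^\infty_+=\{0\}$. It implies NA, and it gives $1_B\notin C$ for every nonnull $B\in\mathcal F_T$. The necessity argument, with $\mathcal F_T$ in place of $\mathcal F_0$, then produces an equivalent local martingale measure.

PROOF OF THEOREM 2.4. *Necessity*: Again we may assume $\sigma=0$. By Lemma 3.1, $K$ can reach infinity only continuously. When it does, $(\lambda\cdot M)/K\to0$ by the law of large numbers for continuous local martingales, and so $Z\to0$. Thus $Z$ is continuous.

Let $X=x+H\cdot S\in\mathcal X_+$. On $[\![0,\tau_m]\!]$, integration by parts and $g=v\lambda$ give
$$d(ZX)=Z(H-X\lambda)'\,dM.$$
Hence $(ZX)_{\cdot\wedge\tau_m}$ is a nonnegative local martingale, and so a supermartingale. Since $(ZX)_{t\wedge\tau_m}\to Z_tX_t$ a.s. for each $t$, Fatou's lemma shows that $ZX$ is a supermartingale.

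*Sufficiency*: Take $X\in\mathcal X_+$ starting at zero, put $\sigma:=\inf\{t:X_t\neq0\}\wedge T$, and let $Y$ be a supermartingale density for ${}^\sigma S$. The nonnegative supermartingale $Y\,{}^\sigma X$ starts at zero and therefore vanishes. By right-continuity, $Y>0$ near time zero, so ${}^\sigma X=0$ near time zero. By the definition of $\sigma$, this forces $\sigma=T$. Hence $X\equiv0$. □
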